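\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\meas}{meas}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Higher Correlations of $\alpha n^{\theta}$ for Random $\theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost every $\theta\in(0,ck^{-5/4})$, we prove that $\{\alpha n^\theta\}$ has Poissonian $k$-point correlation for all $\alpha>0$ simultaneously. Lutsko and Technau obtained a deterministic range of order $k^{-2}$, and Wang has announced one of order $k^{-3/2}$. For $k=3$ and fixed $\alpha$ we reach almost every $\theta<\frac13$, where the corresponding earlier thresholds are $\frac1{11}$ and $\frac15$.

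We treat the exponent and the position on the circle as two variables of one phase. A large set of nearly stationary points then forces many simultaneous Diophantine inequalities, whose solutions we count by an elementary iteration of Vinogradov type. For $k=3$ we use a transversality argument instead.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$. A real sequence $(x_n)_{n\ge1}$ has \emph{Poissonian $k$-point correlation} if, for every $f\in C_c(\R^{k-1})$,
\begin{equation}\label{def_corr}
 \frac1N\sum_{\substack{n_1,\dots,n_k\le N\\ \text{distinct}}}\ \sum_{a\in\Z^{k-1}}
 f\Big(\big(N(x_{n_i}-x_{n_k}-a_i)\big)_{i<k}\Big)\longrightarrow\int_{\R^{k-1}}f
 \qquad(N\to\infty).
\end{equation}
If this holds for all $k$, then the rescaled gaps between the fractional parts of $x_1,\dots,x_N$ are asymptotically exponentially distributed. Since the work of Rudnick and Sarnak~\cite{RS}, the monomials $x_n=\alpha n^\theta$ have been the main test case. Exponential gaps are expected for $0<\theta<1$, $\theta\ne\frac12$, while Elkies and McMullen~\cite{EM} found a different law for $\sqrt n$.

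Most of what is known concerns $k=2$. Poissonian pair correlation holds for every $\alpha>0$ when $\theta<\frac{14}{41}$, by Lutsko, Sourmelidis, and Technau~\cite{LST}. This threshold was raised to $\frac{43}{117}$ by Radziwi\l\l\ and Shubin~\cite{RaS} and to $\frac{77}{208}$ by Wang~\cite{Wang}. Hille~\cite{Hille} has treated $\alpha n^2$ for $\alpha$ of irrationality exponent less than $3$. For each positive $\theta\neq1$ the pair correlation is Poissonian for almost all $\alpha$~\cite{RS,AEBM,RT}. For fixed $\alpha$, Shubin~\cite{Shubin} proved it for almost all $\theta\in(0,\frac35)\cup(3,\infty)$, and his paper is the starting point of ours.

For $k\ge3$ and large exponents, Technau and Yesha~\cite{TY} treated $n^\theta$ for almost all $\theta>4k^2-4k-1$. Lutsko, Rome, and Technau~\cite{LRT} treated $\alpha n^d$ for almost all $\alpha$ when the integer $d$ is large in terms of $k$. For small exponents, Lutsko and Technau~\cite{LT} proved~\eqref{def_corr} for all $\alpha>0$ and all $\theta<1/(k^2+k-1)$. In~\cite{Wang}, Wang announces the ranges
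\begin{equation}\label{Wang_range}
 \theta\le\frac1{2k-1}\quad(3\le k\le8),\qquad \theta\le\frac{4}{3k^{3/2}}\quad(k\ge9).
\end{equation}
A statement valid for all parameters cannot include $\theta=1/k$, because $n^{1/k}$ is an integer for too many $n$.

Our first result goes beyond the order of magnitude in~\eqref{Wang_range}. The price is a null set of exponents, which does not depend on $\alpha$.

\begin{theorem}\label{thm_k}
Let $k\ge2$ and $c=1/2500$. For Lebesgue-almost all $\theta\in(0,ck^{-5/4})$, the sequence $(\alpha n^\theta)_{n\ge1}$ has Poissonian $k$-point correlation for every $\alpha>0$.
\end{theorem}

We have not optimized $c$, so this range exceeds~\eqref{Wang_range} only for very large $k$. For $k=3$ a second argument covers almost all exponents below $1/k$.

\begin{theorem}\label{thm_3}
Fix $\alpha>0$. For Lebesgue-almost all $\theta\in(0,\frac13)$, the sequence $(\alpha n^\theta)_{n\ge1}$ has Poissonian triple correlation.
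\end{theorem}

Let $G_N(s)$ be the proportion of the $N$ gaps between $x_1,\dots,x_N$ in $\R/\Z$ that have length at most $s/N$.

\begin{corollary}\label{cor_gaps}
Let $k\ge2$. For almost all $\theta\in(0,ck^{-5/4})$, all $\alpha>0$, and all $s>0$, the sequence $x_n=\alpha n^\theta$ satisfies
\[
 \limsup_{N\to\infty}\big|G_N(s)-(1-e^{-s})\big|\le\frac{s^{k-1}}{(k-1)!}.
\]
\end{corollary}

These results fall short of the main conjecture. For each exponent they give only finitely many correlations, and we do not prove the exponential gap law for any $\theta$.

Several ingredients have precedents. We pass to the inverse function and count lattice points, as Wang does for pairs~\cite{Wang}. The use of several derivatives to rule out flat phases is the repulsion principle of Technau and Yesha~\cite{TY}. The reduction of a variance in $\theta$ to a first-derivative count is due to Shubin~\cite{Shubin}. Our mean value estimate is modelled on the classical iteration for Vinogradov's integral (see~\cite[Chapter~5]{Vaughan}), with a broad--narrow selection in the manner of Bourgain and Guth~\cite{BG}. The count for $k=3$ follows the pattern of C\'ordoba's $L^2$ argument~\cite{Cordoba}.

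\subsection*{Plan of the paper}
Section~2 describes the method, and Section~3 contains the general tools. Section~4 reduces~\eqref{def_corr} to oscillatory integrals. Theorems~\ref{thm_k} and~\ref{thm_3} are deduced in Sections~5 and~6 from counting estimates, which are established in Sections~7 and~8.

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. For vectors, $|\cdot|$ is the maximum norm. Throughout, $\beta=1/\theta$, the intervals $I\subset(0,\infty)$ and $J\subset(1,\infty)$ are compact, and $M$ is a sufficiently large real number. Implied constants may depend on $k,\alpha,I,J$, on fixed test functions and exponents, and on orders of differentiation. Divided differences, with repeated nodes allowed, are written $f[v_1,\dots,v_j]$.

\section{Proof outline}

This section is informal, and factors $M^{\varepsilon}$ are ignored.

\subsection*{Reduction to sublevel sets}
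Put $M=N^\theta$. The points $\alpha n_1^\theta,\dots,\alpha n_k^\theta$ are within $O(1/N)$ of each other modulo $1$ when
\[
 n_i=\big((t+a_i)/\alpha\big)^\beta+O(1/M)
\]
for a real $t\asymp M$ and integers $a_i$ with $a_k=0$. Set $v=t/M$ and $v_i=v+a_i/M$. After Poisson summation in the $n_i$, the error term is
\[
 M^{1-k}\sum_{a}\sum_{0<|h|\le M}\int e\big((M/\alpha)^\beta\psi\big)\,dv,
 \qquad \psi=\sum_{i\le k}h_iv_i^\beta.
\]
Only the set where $|\partial_v\psi|\le M^{-A}$ matters, with $A\approx\beta/2$. We therefore want the measures of these sets in the $(v,\beta)$-plane to add up to $o(M^{k-1})$. The coefficient $\alpha$ has disappeared from this problem.

\subsection*{Many inequalities from one}
Suppose that the set attached to $(h,a)$ has measure $M^{-s}$. The trivial count suffices when $s>k$. Otherwise the set fills much of a square of side about $M^{-s}$, so all derivatives up to order $q\asymp A/s$ are small somewhere. As there are two variables, this gives $n=q^2$ inequalities, one for each function $v^{\beta-1-l}(\log v)^i$ with $0\le l,i<q$.

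\subsection*{A mean value estimate}
We show that $n$ such inequalities have at most $M^{k+O(k^{3/2}/n)}$ solutions. The saving $M^{-s}$ wins if $k^{3/2}s^2/A^2$ is small compared with $s$. The worst case is $s\asymp k$, and it requires $A\gg k^{5/4}$.

\subsection*{The triple correlation}
For $k=3$ we square the sum over $h$ and use oscillation in $\beta$ as well. The resulting integral has three variables, and each first derivative is small with probability about $M^{-(\beta+1)/2}$. There are $M^6$ pairs of frequencies, so we need $3(\beta+1)/2>6$, that is, $\beta>3$. To justify this we must show that the Hessian determinant is rarely small. This follows from a monotonicity property which comes from the convexity of $-\log$.

\section{Auxiliary lemmas}

A \emph{standard system} $f_1,\dots,f_n$ is a list of the functions
\[
 v^{\beta-l}(\log v)^i,\qquad 0\le i<q_l,
\]
where $l$ runs over a fixed finite set of integers. A non-trivial real linear combination of them has at most $n-1$ positive zeros, counted with multiplicity. This is the classical bound for real exponential polynomials~\cite[Part~V, Problem~75]{PS}.

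For distinct $v_1,\dots,v_k\in I$ and $h\in\R^k$, define
\[
 B_j(h)=\sum_{i\le k}h_i\prod_{r<j}(v_i-v_r),\qquad \|h\|_*=\max_{j\le k}|B_j(h)|.
\]
The map $h\mapsto(B_j(h))_j$ is triangular, with bounded entries and determinant $\pm\prod_{i<j}(v_i-v_j)$. Thus $\|\cdot\|_*$ is a norm, and it depends only on the differences $v_i-v_j$. If these lie in $M^{-1}\Z$, then
\begin{equation}\label{norm_lower}
 \|h\|_*\ge M^{1-k}\qquad(h\in\Z^k\setminus\{0\}).
\end{equation}

\begin{lemma}\label{lem_cheb}
Let $f_1,\dots,f_n$ be a standard system. The following hold uniformly for $\beta\in J$ and for nodes in $I$.

\textup{(i)} The matrix $(f_l[v_1,\dots,v_j])_{l,j\le n}$ and its inverse are bounded.

\textup{(ii)} For smooth $f$ we have $\sum_ih_if(v_i)\ll\|h\|_*\|f\|_{C^{k-1}(I)}$. If $n\ge k$, then
\[
 \max_{l\le n}\Big|\sum_{i\le k}h_if_l(v_i)\Big|\gg\|h\|_*.
\]
\end{lemma}

\begin{proof}
If the matrix were singular, some non-trivial combination of the $f_l$ would have $n$ zeros. Its entries are continuous on the compact set $I^n\times J$, which gives (i). Newton's interpolation formula reads
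\begin{equation}\label{newton}
 \sum_{i\le k}h_if(v_i)=\sum_{j\le k}B_j(h)f[v_1,\dots,v_j].
\end{equation}
This gives the upper bound in (ii). For the lower bound, add $n-k$ arbitrary nodes and apply (i).
\end{proof}

\begin{lemma}\label{lem_phase}
Let $T,U\ge1$. Let $b$ be smooth and supported in a fixed bounded subset of $\R^d$, and let $\Phi$ be real and smooth near this support. Suppose that $\partial^\mu b\ll T^{|\mu|/2}$ for all $\mu$, and $\partial^\mu\Phi\ll T^{|\mu|/2}$ whenever the total order $|\mu|$ is at least $2$. Then, for every fixed $B$,
\[
 \int b\,e(\Phi)\ll\meas\big\{p\in\operatorname{supp}b:|\nabla\Phi(p)|\le UT^{1/2}\big\}+U^{-B}.
\]
\end{lemma}

\begin{proof}
Dilate the variables by $T^{1/2}$, so that all the derivatives in the hypothesis become $O(1)$. Split the integral with $\chi(\nabla\Phi/U)$, where $\chi$ is smooth, supported in the unit cube, and equal to $1$ near the origin. The part containing $\chi$ gives the first term. On the other part, the field $\nabla\Phi/(\nabla\Phi\cdot\nabla\Phi)$ and all its derivatives are $O(1/U)$. Repeated integration by parts along this field gives the second term.
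\end{proof}

Call a family of functions \emph{elementary} if it is given by one fixed formula in the variables and finitely many real parameters, using arithmetic operations, $\exp$, and $\log$. We consider such functions on boxes on which they are smooth.

\begin{lemma}\label{lem_omin}
The following bounds are uniform in the parameters of an elementary family.

\textup{(i)} A set $\{|P|\le\Delta\}$ meets each line parallel to an axis in $O(1)$ intervals.

\textup{(ii)} If $G$ maps a box in $\R^d$ to $\R^d$ and $D>0$, then
\[
 \meas\{|G|\le\Delta,\ |\det G'|\ge D\}\ll\Delta^d/D.
\]
\end{lemma}

\begin{proof}
The real exponential field is o-minimal~\cite{Wilkie}. Hence the members of a definable family of sets have a bounded number of connected components~\cite[Chapter~3]{vdD}. This proves (i). It also shows that $G$ takes each value $O(1)$ times on $\{\det G'\ne0\}$, where its fibres are discrete. The change of variables formula gives (ii).
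\end{proof}

\begin{lemma}\label{lem_remez}
Fix positive integers $A,s$. Let $P$ belong to an elementary family on a rectangle in $\R^2$, with all derivatives $O(M^2)$. If $E=\{|P|\le M^{-A}\}$ has measure at least $M^{-s}$, then there is $p_0\in E$ such that
\[
 \partial^\mu P(p_0)\ll M^{-A+(s+1)|\mu|}\qquad(|\mu|\le A).
\]
\end{lemma}

\begin{proof}
Let $r=M^{-s-1}$. By Lemma~\ref{lem_omin}(i), $\meas(E\setminus(E-p))\ll r=o(\meas E)$ for $|p|\le r$. Averaging over $p$, we find $p_0\in E$ such that $p_0+rp\in E$ for at least half of all $p\in[-1,1]^2$.

For these $p$, the Taylor polynomial of degree $A$ of $P(p_0+rp)$ is $\ll M^{-A}+M^2r^{A+1}\ll M^{-A}$. By the multivariate Remez inequality~\cite{BrG}, a polynomial of fixed degree that is bounded by $1$ on half of a fixed square has bounded coefficients. The claim follows.
\end{proof}

\section{Reduction to oscillatory integrals}

From now on $a=(a_1,\dots,a_k)$ runs over vectors of distinct integers with $a_k=0$. We write
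\[
 v_i=v+\frac{a_i}M,\qquad \bv=(v_1,\dots,v_k),\qquad I_a=\{v:\bv\in I^k\},
\]
and, for $h\in\R^k$,
\[
 \psi(v,\beta)=\sum_{i\le k}h_iv_i^\beta,\qquad P=\partial_v\psi.
\]
The interval $I_a$ is non-empty for $O(M^{k-1})$ vectors $a$.

Put $g(v)=(v/\alpha)^\beta$, acting on vectors coordinatewise. Define a measure on $(0,\infty)^k\times\R^k$ by
\[
 \mu_M(\Psi)=M\sum_a\sum_{\bn\in\Z^k}\int\Psi\big(\bv,\,M(M^\beta g(\bv)-\bn)\big)\,dv.
\]
Let $w$ be smooth and supported in $I^k$, and let $F\in C_c^\infty(\R^k)$. Apply Poisson summation in $\bn$. The zero frequency gives a Riemann sum. Thus, if $H\ge M^{1+\varepsilon}$ for some fixed $\varepsilon>0$,
\[
 \mu_M(w\otimes F)=\int w\int F+\mathcal E(M,\beta)+O(M^{-1}),
\]
where
\begin{equation}\label{def_E}
 \mathcal E(M,\beta)=M^{1-k}\sum_a\sum_{\substack{h\in\Z^k\\0<|h|\le H}}\widehat F\Big(\frac hM\Big)
 \int w(\bv)\,e\big((M/\alpha)^\beta\psi\big)\,dv.
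\end{equation}
Fix a countable family $\mathcal F$ of pairs $(w,F)$ whose products approximate the indicator of each compact rational box from above and from below in $L^1$.

\begin{proposition}\label{prop_crit}
Fix $\alpha>0$ and $\beta>1$. Suppose that $M_j\to\infty$, $M_{j+1}/M_j\to1$, and $\mathcal E(M_j,\beta)\to0$ for every $(w,F)\in\mathcal F$. Then $x_n=\alpha n^{1/\beta}$ has Poissonian $k$-point correlation.
\end{proposition}

\begin{proof}
\textit{Step 1. Change of coordinates.}
The measures $\mu_{M_j}$ tend vaguely to Lebesgue measure. The measure $\mu_M$ is the image of $\mu_{M_j}$ under $(v,y)\mapsto(vM_j/M,\,yM/M_j)$ in each pair of coordinates. Hence the convergence holds as $M\to\infty$ through all reals.

Put $N=M^\beta$, and apply to each pair of coordinates the map $(v,y)\mapsto(u,z)$ given by
\[
 u=g(v)-\frac y{MN},\qquad z=MN\big(v-g^{-1}(u)\big).
\]
It converges locally uniformly, together with its inverse, to the area-preserving map $(v,y)\mapsto(g(v),y/g'(v))$. With $t=Mv$, we obtain
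\[
 \sum_a\sum_{\bn}\int\Psi\Big(\frac{\bn}N,\big(N(t+a_i-x_{n_i})\big)_{i\le k}\Big)\,dt\longrightarrow\int\Psi
\]
for every bounded, compactly supported $\Psi$ that is continuous almost everywhere. Choose
\[
 \Psi(u,z)=\mathbf 1_{(\varepsilon,1]^k}(u)\,f(z_k-z_1,\dots,z_k-z_{k-1})\,\mathbf 1_{[0,1]}(z_k).
\]
Distinct terms $x_n$ with $n\le N$ differ by at least $\alpha\theta N^{\theta-1}$. So, on the support of $\Psi$ and for large $N$, the $a_i$ are distinct exactly when the $n_i$ are. Therefore the part of~\eqref{def_corr} with all $n_i>\varepsilon N$ tends to $(1-\varepsilon)^k\int f$.

\smallskip
\textit{Step 2. Small indices.}
Fix $C$ large in terms of the support of $f$. For $Y\ge1$ and $n\in(Y/2,Y]$, let $r_n$ count the other $n'\in(Y/2,Y]$ with $\|x_{n'}-x_n\|\le2C/Y$. By Step~1,
\[
 \sum_n(1+r_n)^{k-1}\ll Y+\sum_nr_n(r_n-1)\cdots(r_n-k+2)\ll Y.
\]
For a set $S$ let $\Lambda_S(x)=\#\{n\in S:\|x_n-x\|\le C/N\}$. The last bound gives $\int_0^1\Lambda_{(Y/2,Y]}^k\ll Y/N$ for $Y\le N$. By Minkowski's inequality, $\|\Lambda_{[1,\varepsilon N]}\|_{L^k}\ll\varepsilon^{1/k}$ for $0<\varepsilon\le1$. The tuples in~\eqref{def_corr} with some $n_i\le\varepsilon N$ therefore contribute
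\[
 \ll\int_0^1\Lambda_{[1,\varepsilon N]}\Lambda_{[1,N]}^{k-1}\ll\varepsilon^{1/k}.
\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\section{Proof for $\theta<ck^{-5/4}$}

Here we deduce Theorem~\ref{thm_k} from Proposition~\ref{prop_count_k}. Set
\begin{equation}\label{def_AH}
 A=\lceil1000k^{5/4}\rceil,\qquad H=\lceil M^{1+1/k}\rceil.
\end{equation}
The hypothesis on $\theta$ gives $\beta\ge2A+4$. Apply Lemma~\ref{lem_phase} to each integral in~\eqref{def_E}, with $T=M^{\beta+2}$ and $U=M^{1/2}$. On the resulting set,
\[
 |P|\le\alpha^\beta M^{(3-\beta)/2}\le M^{-A}
\]
once $M$ is large in terms of $\alpha$ and $\beta$. Hence $\mathcal E(M,\beta)\ll\mathcal S_I(M,\beta)+M^{-1}$, where
\[
 \mathcal S_I(M,\beta)=M^{1-k}\sum_a\sum_{0<|h|\le H}\meas\{v\in I_a:|P|\le M^{-A}\}.
\]

Proposition~\ref{prop_count_k} says that $\int_J\mathcal S_I(M,\beta)\,d\beta\ll M^{-1}$ for every compact $J\subset(A,\infty)$. This is summable along $M_j=j^2$. So for almost every $\beta>A$ we have $\mathcal S_I(M_j,\beta)\to0$ for all intervals $I=[1/r,r]$ with $r=2,3,\dots$. This property does not involve $\alpha$, and Proposition~\ref{prop_crit} proves Theorem~\ref{thm_k}.

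\begin{proof}[Proof of Corollary~\ref{cor_gaps}]
This is the usual inclusion--exclusion argument; compare~\cite{TY,LRT}. By Theorem~\ref{thm_k} we may assume that the correlations of orders $2,\dots,k$ are Poissonian. Let $r_n$ count the $n'\le N$, $n'\ne n$, with $x_{n'}-x_n\in[0,s/N]+\Z$. Then
\[
 \frac1N\sum_{n\le N}\binom{r_n}j\longrightarrow\frac{s^j}{j!}\qquad(1\le j\le k-1).
\]
Only $o(N)$ pairs coincide modulo $1$, so $G_N(s)=N^{-1}\#\{n:r_n\ge1\}+o(1)$. By Bonferroni's inequalities, each limit point of $G_N(s)$ lies between the partial sums of orders $k-2$ and $k-1$ of $\sum_{j\ge1}(-1)^{j-1}s^j/j!$. The same is true of $1-e^{-s}$.
\end{proof}

\section{Proof for $k=3$ and $\theta<\frac13$}

Here we deduce Theorem~\ref{thm_3} from Propositions~\ref{prop_caustic} and~\ref{prop_pairs}. Every $\beta>3$ is interior to an interval $J=[\beta_1,\beta_2]$ with $2\beta_1-\beta_2\ge3+8\eta$ for some $\eta>0$. It is enough to treat a compact subinterval $J'$ of the interior of $J$. Set
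\begin{equation}\label{param_3}
 L=\log(M/\alpha),\qquad H=\lceil M^{1+\eta}\rceil,\qquad\Delta=M^{-1-2\eta}.
\end{equation}
We use Lemma~\ref{lem_phase} with $T=M^{\beta_2+1+2\eta}$ and $U=M^{\eta/2}$. The choice of $J$ ensures that
\begin{equation}\label{threshold}
 UT^{1/2}\le\Delta e^{L\beta}\qquad(\beta\in J).
\end{equation}

Besides $P=\partial_v\psi$, we need
\[
 Q=\psi+L^{-1}\partial_\beta\psi,\qquad Y=\partial_v^2\psi.
\]
For each $a$ put
\[
 V=\prod_{i<j}|v_i-v_j|,\qquad\lambda=\max_{i,j}|v_i-v_j|.
\]
If $d_1,d_2$ are the gaps between the three integers $a_i$, then $\lambda/V=M^2/(d_1d_2)$. Summing over those $a$ with $I_a\neq\emptyset$ gives
\begin{equation}\label{sum_a}
 \sum_a\lambda/V\ll M^2L^2.
\end{equation}

Let $\chi$ be smooth, supported in $[-2,2]$, and equal to $1$ on $[-1,1]$. Insert $1=\chi(Y)+(1-\chi(Y))$ into the integrals in~\eqref{def_E}, and write accordingly
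\[
 \mathcal E=M^{-2}\sum_a(\mathcal E_a'+\mathcal E_a'').
\]
The derivatives of order $j$ of these cutoffs are $O(H^j)$, which Lemma~\ref{lem_phase} allows.

\subsection*{Small second derivative}
By Lemma~\ref{lem_phase} in the variable $v$, by~\eqref{threshold}, and by Proposition~\ref{prop_caustic},
\[
 \int_J|\mathcal E_a'|\,d\beta\ll L\Delta H\lambda/V+M^{-10}.
\]

\subsection*{Large second derivative}
Split $\mathcal E_a''$ into $O(L)$ sums $\mathcal E_{a,R}''$ according to $R/2<\|h\|_*\le R$, with $R$ dyadic. Take a smooth $\rho\ge\mathbf 1_{J'}$ supported in $J$, and expand $\int\rho\,|\mathcal E_{a,R}''|^2\,d\beta$.

Each pair $h,\tilde h$ gives an integral in $(v,\tilde v,\beta)$ with phase $e^{L\beta}(\psi-\tilde\psi)$. Here a tilde means that $(h,v)$ is replaced by $(\tilde h,\tilde v)$. The gradient of the phase is
\[
 e^{L\beta}\big(P,\,-\tilde P,\,L(Q-\tilde Q)\big).
\]
Up to a negligible error, Lemma~\ref{lem_phase} and~\eqref{threshold} bound the expanded sum by the quantity estimated in Proposition~\ref{prop_pairs}. That quantity is $O(L^4\Delta^2R^2/V^2)$, and it vanishes unless $R\ll H\lambda$. By Cauchy--Schwarz and summation over $R$,
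\[
 \int_{J'}|\mathcal E_a''|\,d\beta\ll L^2\Delta H\lambda/V+M^{-10}.
\]

Combining the two parts with~\eqref{sum_a}, we obtain
\[
 \int_{J'}|\mathcal E(M,\beta)|\,d\beta\ll L^4M^{-\eta}+M^{-10}.
\]
This is summable along $M_j=j^{1+2/\eta}$. Thus $\mathcal E(M_j,\beta)\to0$ for almost every $\beta\in J'$ and every pair in $\mathcal F$. Proposition~\ref{prop_crit} proves Theorem~\ref{thm_3}.

\section{Counting for general $k$}

We begin with the mean value estimate.

\begin{proposition}\label{prop_mean}
Let $1\le n\le k$, let $f_1,\dots,f_n$ be a standard system with $\beta\in J$, and let $\mathcal V\subset I$ be $M^{-1}$-separated. Put $H=\lceil M^{1+1/k}\rceil$. The number $\mathcal N$ of pairs $(h,\bv)\in\Z^k\times\mathcal V^k$ with $|h|\le H$ and
\[
 \Big|\sum_{i\le k}h_if_l(v_i)\Big|\le M^{-n}\qquad(1\le l\le n)
\]
satisfies $\mathcal N\ll M^{k+15k^{3/2}/n}$, uniformly in $\beta$ and $\mathcal V$.
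\end{proposition}

\begin{proof}
\textit{Step 1. Passage to a moment.}
Let $X=M^n$ and $f_\xi=\sum_l\xi_lf_l$. For a vector of targets $y\in\R^{\mathcal V}$, put
\[
 \mathcal C(\xi;y)=\{v\in\mathcal V:\|f_\xi(v)-y_v\|\le1/M\},\qquad\Lambda(\xi;y)=\#\mathcal C(\xi;y),
\]
and
\[
 \mathcal J(p)=\sup_y\ \frac1{(2X)^n}\int_{[-X,X]^n}\Lambda(\xi;y)^p\,d\xi,\qquad\mathcal J(0)=1.
\]
A translation of the cube can be absorbed into $y$.

Choose a bounded $\omega\ge0$ supported in $[-1,1]^n$, with $\widehat\omega\ge0$ everywhere and $\widehat\omega\ge1$ on $[-1,1]^n$. Let $\mathcal K(u)=\sum_{|h|\le2H}(1-|h|/2H)e(hu)$ be the Fej\'er kernel. Expanding the power and using positivity gives
\[
 \mathcal N\ll X^{-n}\int\omega(\xi/X)\Big(\sum_{v\in\mathcal V}\mathcal K(f_\xi(v))\Big)^kd\xi.
\]
Since $0\le\mathcal K(u)\ll H(1+M\|u\|)^{-2}$, the inner sum is
\[
 \ll H\sum_{j\in\Z}(1+j^2)^{-1}\Lambda(\xi;j/M),
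\]
where $j/M$ denotes a constant target. Minkowski's inequality yields
\begin{equation}\label{N_J}
 \mathcal N\ll M^{k+1}\mathcal J(k).
\end{equation}
We shall prove that
\begin{equation}\label{recursion}
 \mathcal J(p)\ll M+M^{7\sqrt k}\mathcal J(p-n)\qquad(n\le p\le2k).
\end{equation}

\smallskip
\textit{Step 2. Selecting separated points.}
Fix $\xi$ and $y$, and write $\Lambda_K=\#(\mathcal C\cap K)$. Among the intervals $K$ of length at least $1/M$ obtained by repeatedly bisecting $I$, take one that maximizes $\Lambda_K^p/|K|$. Then $\Lambda^p\ll M\Lambda_K^p$.

Fix a power $\delta$ of $\frac12$ with $\delta^{1/p}\le1/(8n)$. If $\delta|K|<1/M$, then $\Lambda_K\ll1$ and so $\Lambda^p\ll M$. Otherwise, by maximality, each dyadic subinterval of $K$ of length $\delta|K|$ contains at most $\Lambda_K/(8n)$ points of $\mathcal C$. Choosing points one at a time, we find at least $(\Lambda_K/2)^n$ tuples $\bu\in(\mathcal C\cap K)^n$ whose entries are $\delta|K|$-separated.

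Put $D=\lceil\sqrt k\,\rceil$ and $E=\lceil M^{1/D}\rceil$, and cut $K$ into $E$ equal intervals $K'$. One of them has $\Lambda_{K'}\ge\Lambda_K/E$. In all cases, therefore,
\begin{equation}\label{broad}
 \Lambda^p\ll M+ME^p\sum_{K,K',\bu}\mathbf 1_{\bu\in\mathcal C^n}\,\Lambda_{K'}^{p-n}.
\end{equation}
The sum runs over all the intervals $K$, their pieces $K'$, and all $\delta|K|$-separated $\bu\in(\mathcal V\cap K)^n$. It has $O(EM^{n+1})$ terms, and its range does not depend on $\xi$.

\smallskip
\textit{Step 3. Moving the selected points.}
Fix $K,K',\bu$. For $z\in[0,1]^n$ let $\zeta=\zeta(z)$ be the solution of $f_\zeta(u_i)=z_i$, $i\le n$. By separation,
\[
 f_\zeta[u_1,\dots,u_j]\ll|K|^{1-j}.
\]
Lemma~\ref{lem_cheb}(i) gives $|\zeta|\ll|K|^{1-n}$. In particular, $|\zeta|\le X$.

We claim that $f_\zeta^{(j)}\ll|K|^{-j}$ on $K$ for every fixed $j$. For $j\ge n-1$ this follows from the bound for $\zeta$. For smaller $j$ it holds at one point of $K$, by the mean value theorem for divided differences. It then holds throughout $K$ by descending induction on $j$.

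On $K'$, the function $f_\zeta$ therefore differs by $O(E^{-D})=O(1/M)$ from a polynomial of degree less than $D$ in $(v-\inf K')/|K|$, with bounded coefficients. Round these coefficients to multiples of $1/M$. We obtain a family of $O(M^D)$ polynomials, independent of $z$, one of which is within $O(1/M)$ of $f_\zeta$ on $K'$.

Subtract each of these polynomials from $y$, and add each of $O(1)$ multiples of $1/M$. This produces a set $\mathcal Y$ of $O(M^D)$ targets such that
\begin{equation}\label{stability}
 \Lambda_{K'}(\xi+\zeta(z);y)^{p-n}\ll\sum_{y'\in\mathcal Y}\Lambda(\xi;y')^{p-n}
 \qquad\text{for all }\xi,z.
\end{equation}
On the other hand, $f_{\xi+\zeta(z)}(u_i)=f_\xi(u_i)+z_i$. Hence, for every $\xi$,
\begin{equation}\label{free}
 \meas\{z\in[0,1]^n:\bu\in\mathcal C(\xi+\zeta(z);y)^n\}=(2/M)^n.
\end{equation}

For any function $G\ge0$ we have
\[
 \int_{[-X,X]^n}G(\xi)\,d\xi\le\int_{[-2X,2X]^n}\int_{[0,1]^n}G(\xi+\zeta(z))\,dz\,d\xi.
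\]
By~\eqref{stability} and~\eqref{free}, each summand in~\eqref{broad} thus has mean $O(M^{D-n}\mathcal J(p-n))$. It follows that
\[
 \mathcal J(p)\ll M+M^{D+2}E^{p+1}\mathcal J(p-n).
\]
As $D+2\le4\sqrt k$ and $(p+1)/D\le3\sqrt k$, this proves~\eqref{recursion}.

\smallskip
\textit{Step 4. Iteration.}
Let $r=\lceil k/n\rceil\le2k/n$. Since $\Lambda$ is a non-negative integer, $r$ applications of~\eqref{recursion} give
\[
 \mathcal J(k)\le\mathcal J(rn)\ll M^{14k^{3/2}/n}.
\]
We conclude by~\eqref{N_J}, because $1\le k^{3/2}/n$.
\end{proof}

\begin{proposition}\label{prop_count_k}
Let $A,H$ be as in~\eqref{def_AH}, and let $J\subset(A,\infty)$. Then
\[
 \sum_a\sum_{0<|h|\le H}\meas\{(v,\beta)\in I_a\times J:|P|\le M^{-A}\}\ll M^{k-2}.
\]
\end{proposition}

\begin{proof}
There are $O(M^{2k})$ relevant pairs $(h,a)$, so those with measure at most $M^{-k-2}$ are acceptable. Assign each other pair to the least integer $s\ge1$ for which its measure exceeds $M^{-s}$. Then $s\le k+2\le2k$, and the measure is $O(M^{1-s})$.

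Let $q\ge1$ be an integer with $8qs\le A$. For a pair in class $s$, Lemma~\ref{lem_remez} gives a point at which $\partial_v^l\partial_\beta^iP\ll M^{-A/2}$ for $0\le l,i<q$. Now
\[
 \partial_v^lP=\beta(\beta-1)\cdots(\beta-l)\sum_jh_jv_j^{\beta-1-l},
\]
and the factor in front does not vanish on $J$. By Leibniz's rule and induction on $i$, the same point satisfies
\begin{equation}\label{system}
 \sum_{j\le k}h_jv_j^{\beta-1-l}(\log v_j)^i\ll M^{-A/2}\qquad(0\le l,i<q).
\end{equation}
These $q^2$ functions form a standard system.

\smallskip
\textit{Case 1. $s\le A/(16\sqrt k)$.}
We may take $q=\lceil\sqrt k\,\rceil$. Then $q^2\ge k$, and Lemma~\ref{lem_cheb}(ii) gives $\|h\|_*\ll M^{-A/2}$. This contradicts~\eqref{norm_lower}, so the class is empty.

\smallskip
\textit{Case 2. $s>A/(16\sqrt k)$.}
Here $62k^{3/4}\le s\le2k$. Take $q=\lceil8k^{3/4}s^{-1/2}\rceil$ and $n=q^2$. Then $q\le10k^{3/4}s^{-1/2}$, and hence
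\[
 8qs\le120k^{5/4}\le A,\qquad\frac{64k^{3/2}}s\le n\le\frac{100k^{3/2}}s\le\frac s{38}\le k.
\]
Move the point $(v,\beta)$ in~\eqref{system} to a nearest point of a fixed grid of mesh $M^{-n-3}$, enlarging $I$ and $J$ slightly. Each sum changes by $O(HM^{-n-3})$, so all of them are at most $M^{-n}$ in absolute value at the new point.

There are $O(M^{2n+6})$ grid points. At each of them we apply Proposition~\ref{prop_mean} with $\mathcal V=(v+M^{-1}\Z)\cap I$. The number of pairs in class $s$ is therefore
\[
 \ll M^{2n+6+k+15k^{3/2}/n}\le M^{k+6+s/19+s/4}.
\]
Their total measure is $\ll M^{k+7-s/2}\le M^{k-2}$, since $s\ge62$. There are $O(1)$ classes, and the proposition follows.
\end{proof}

\section{Counting for $k=3$}

We keep the notation of Section~6 and fix $a$. All bounds are uniform in $a$. Put
\[
 Z=\partial_\beta P,\qquad W=\partial_\beta Q,
\]
and note that $\partial_vP=Y$ and $\partial_vQ=P+Z/L$. At each point $(v,\beta)$, the quantities $P,Q,Y,Z,W$ are linear forms in $h$.

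By Lemma~\ref{lem_cheb}(ii), these forms and their derivatives are $O(\|h\|_*)$, and
\begin{equation}\label{coords}
 |P|+|Q|+|Y|\asymp\|h\|_*\asymp|P|+|Y|+|Z|.
\end{equation}
For the first relation use the system $v^\beta,v^{\beta-1},v^{\beta-2}$ and the estimate $Q=\psi+O(\|h\|_*/L)$. For the second use $v^{\beta-1},v^{\beta-1}\log v,v^{\beta-2}$.

Write $h\sim R$ when $h\in\Z^3$, $|h|\le H$, and $R/2<\|h\|_*\le R$. By~\eqref{norm_lower}, only $O(L)$ dyadic values of $R$ occur. For $h\sim R$, each of the five forms varies by $O(1)$ on a square of side $1/R$.

\begin{lemma}\label{lem_basic}
\textup{(i)} At a fixed point $(v,\beta)$, the vector $(P,Q,Y)$ lies in a given unit cube for $O(1/V)$ vectors $h\in\Z^3$.

\textup{(ii)} If $h\sim R$ and $|P|\le\Delta$ somewhere on $I_a\times J$, then $R\ll H\lambda$. In particular, $R\Delta\ll1$.

\textup{(iii)} If $h\sim R$, then the part of $\{|P|\le\Delta\}$ in a square of side $r\ll1$ has measure $O(r\Delta/R)$.
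\end{lemma}

\begin{proof}
(i) By~\eqref{coords}, the unit cubes centred at these vectors lie in a $\|\cdot\|_*$-ball of bounded radius. Such a ball has volume $O(1/V)$.

(ii) We have $B_2(h),B_3(h)\ll H\lambda$. Then~\eqref{newton}, applied to $P$, gives $B_1(h)\ll H\lambda+\Delta$. Finally, $H\lambda\ge1$.

(iii) This is trivial if $\Delta\gg R$. Otherwise~\eqref{coords} shows that $|\partial_vP|\gg R$ or $|\partial_\beta P|\gg R$ at each point of the set. Apply Lemma~\ref{lem_omin}(ii) with $d=1$ on horizontal and vertical lines.
\end{proof}

\begin{proposition}\label{prop_caustic}
We have
\[
 \sum_{0<|h|\le H}\meas\{(v,\beta)\in I_a\times J:|P|\le\Delta,\ |Y|\le2\}\ll L\Delta H\lambda/V.
\]
\end{proposition}

\begin{proof}
It suffices to bound the contribution of $h\sim R$ by $O(\Delta H\lambda/V)$. By Lemma~\ref{lem_basic}(ii) we may assume $R\ll H\lambda$.

\smallskip
\textit{Case 1. $R\le1$.}
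Suppose that some $h_0\sim R$ exists. The translates of $\{h\in\Z^3:\|h\|_*\le R\}$ by $5jh_0$, $0\le j\le1/R$, are disjoint and lie in a ball of bounded radius. So there are $O(R/V)$ vectors $h\sim R$. Each contributes $O(\Delta/R)$ by Lemma~\ref{lem_basic}(iii). The total is $O(\Delta/V)$, which suffices as $H\lambda\ge1$.

\smallskip
\textit{Case 2. $R>1$.}
Cover $I_a\times J$ by $O(R^2)$ squares of side $1/R$, and fix in each a reference point of $I_a\times J$. If $h$ contributes in a square, then $P,Y\ll1$ and $Q\ll R$ at its reference point. This leaves $O(R/V)$ vectors, each contributing $O(\Delta/R^2)$. The total is $O(\Delta R/V)$.
\end{proof}

\begin{proposition}\label{prop_pairs}
For $h,\tilde h\sim R$, let $\Omega(h,\tilde h)$ be the set of $(v,\tilde v,\beta)\in I_a^2\times J$ with
\[
 |P|,\,|\tilde P|,\,|Q-\tilde Q|\le\Delta,\qquad|Y|,\,|\tilde Y|\ge1.
\]
These sets are empty unless $1\ll R\ll H\lambda$, and
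\[
 \sum_{h,\tilde h\sim R}\meas\Omega(h,\tilde h)\ll L^4\Delta^2R^2/V^2.
\]
\end{proposition}

\begin{proof}
The restriction on $R$ follows from $Y\ll R$ and Lemma~\ref{lem_basic}(ii). The Jacobian of $(v,\tilde v,\beta)\mapsto(P,\tilde P,Q-\tilde Q)$ is
\begin{equation}\label{jacobian}
 Y\tilde Y(S-\tilde S),\qquad\text{where}\quad S=W-\frac{Z(P+Z/L)}Y.
\end{equation}

\smallskip
\textit{Step 1. Localization.}
Cover the domain by $O(R^3)$ cubes of side $1/R$, each with a reference point in the domain. Restrict to
\[
 y\le|Y|<2y,\qquad\tilde y\le|\tilde Y|<2\tilde y,
\]
with $y,\tilde y$ dyadic. By symmetry we may assume $1\le y\le\tilde y\ll R$. Restrict also to the points at which $K$ is the least of $1,2,4,\dots$ satisfying
\begin{equation}\label{S_close}
 |S-\tilde S|\le KR^2/y^2.
\end{equation}
There are $O(L^3)$ choices of $(y,\tilde y,K)$. Fix one choice and one cube, and call a point of $\Omega(h,\tilde h)$ \emph{relevant} if it meets these restrictions.

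\smallskip
\textit{Step 2. The measure for one pair.}
We claim that the relevant points have measure
\begin{equation}\label{one_pair}
 \ll\frac{\Delta^2}{KR^2\tilde y}.
\end{equation}
If $K\ge2$, then~\eqref{jacobian} has absolute value $\gg KR^2\tilde y/y$. Lemma~\ref{lem_omin}(ii) with $d=3$ gives~\eqref{one_pair}, because $\Delta y\ll1$. If $K=1$, then $(v,\beta)$ lies in a set of measure $O(\Delta/R^2)$ by Lemma~\ref{lem_basic}(iii). For each $\beta$, the variable $\tilde v$ lies in a set of measure $O(\Delta/\tilde y)$. This again gives~\eqref{one_pair}.

\smallskip
\textit{Step 3. Monotonicity.}
By~\eqref{coords}, the forms $P,Q,Y$ at the reference point are coordinates on $\R^3$. At that point we can write
\begin{equation}\label{linear_rel}
 W=w_0P+w_1Q+w_2Y,\qquad Z=z_0P+z_1Q+z_2Y,
\end{equation}
with bounded coefficients. Applying~\eqref{coords} to the real vector with $(P,Q,Y)=(0,1,0)$ shows that $|z_1|\gg1$.

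We next show that $w_2$ is positive and $\gg1$. Up to $O(1/L)$, it is the value of $\partial_\beta\psi$ on the real vector $h$ with $\psi=\partial_v\psi=0$ and $\partial_v^2\psi=1$. Put $c_i=h_iv_i^\beta$ and $s_i=1/v_i$. Then
\[
 \sum c_i=\sum c_is_i=0,\qquad\sum c_is_i^2=\frac1{\beta(\beta-1)}.
\]
Thus $f\mapsto\sum c_if(s_i)$ is a multiple of the second divided difference, and
\[
 \partial_\beta\psi=-\sum c_i\log s_i=\frac{(-\log)[s_1,s_2,s_3]}{\beta(\beta-1)}\ge\frac{(\min I)^2}{2\beta(\beta-1)}.
\]

Consequently, for any real $Q_0$, the function
\[
 \sigma(t)=w_1Q_0+w_2t-\frac{(z_1Q_0+z_2t)^2}{Lt}
\]
is increasing on each half-line, with
\begin{equation}\label{monotone}
 \sigma'(t)=w_2-\frac{z_2^2}L+\frac{z_1^2Q_0^2}{Lt^2}\gg\frac{t^2+Q_0^2}{Lt^2}.
\end{equation}

\smallskip
\textit{Step 4. The number of pairs.}
If a relevant point exists, then $\tilde P\ll1$, $\tilde Q\ll R$, and $\tilde Y\ll\tilde y$ at the reference point. By Lemma~\ref{lem_basic}(i) there are $O(R\tilde y/V)$ possible $\tilde h$. Fix one, and let $Q_0$ be its value of $\tilde Q$ at the reference point.

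At two relevant points where $\tilde Y$ has the same sign, the values of $\tilde S$ differ by $O(R^2/\tilde y^2)$. This holds even if the two points belong to different $h$. By~\eqref{S_close}, all relevant values of $S$ therefore lie in two fixed intervals of length $O(KR^2/y^2)$.

At a relevant point, $P\ll1$, $Q=Q_0+O(1)$, and~\eqref{linear_rel} holds with errors $O(1)$. Hence
\[
 S=\sigma(Y)+O(R/y).
\]
Also $R\ll|Q_0|+y$ by~\eqref{coords}. So~\eqref{monotone} gives $\sigma'(t)\gg R^2/(Ly^2)$ for $y\le|t|\le2y$. It follows that $Y$ lies in at most four fixed intervals of length $O(LK)$.

The values of $P,Q,Y$ at the reference point differ from these by $O(1)$. By Lemma~\ref{lem_basic}(i), there are $O(LK/V)$ possible $h$.

Multiplying the number of cubes, the number of pairs, and~\eqref{one_pair}, we obtain
\[
 R^3\cdot\frac{R\tilde y}V\cdot\frac{LK}V\cdot\frac{\Delta^2}{KR^2\tilde y}=\frac{L\Delta^2R^2}{V^2}.
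\]
Summation over $(y,\tilde y,K)$ proves the proposition.
\end{proof}

\end{document}
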